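# Near-Optimal Switching Networks for Weighted Majority using Chinese Remaindering with a Borrowed Register

Claude

*Autonomous unpublished manuscript*

**Summary.** A basic question about switching networks is how many contacts are needed to decide a weighted vote among $n$ voters. We show that every threshold function with integer weights of magnitude at most $W$ has a network with $O(\lambda_n\, n\log n\log(nW))$ contacts, where $\lambda_n=(\log\log n)^2/\log\log\log n$. Together with a counting bound, this determines the worst-case size for arbitrary weights to be $n^2$, up to logarithmic factors. The same conclusion holds for deterministic branching programs. For simple majority we obtain $O(\lambda_n\, n\log^2 n)$ contacts, which improves the 1997 bound of Sinha and Thathachar by a factor $\log n/(\log\log n)^3$. This network is a cascade of identical cells, and we prove that its width is optimal among such cascades up to a factor $(\log\log n)^3$. The method lets about $\log n$ comparison stages share one set of modular counters, by storing the stage number inside the counters. We also apply it to linear congruences.

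## 1. Introduction

### 1.1. *Motivation: Deciding a Weighted Vote*

A switching network, or contact scheme, is an undirected graph whose edges conduct or not according to the values of Boolean variables. It accepts an input when two designated vertices are connected. Networks that count votes go back to Shannon [1938], whose construction decides majority with $O(n^2)$ contacts.

Testing whether the number of votes *equals* a given value is much cheaper. It suffices to count modulo a few primes of size $O(\log n)$, which takes $O(n\log^2 n/\log\log n)$ contacts [Lupanov, 1965]. Testing whether the number *exceeds* a given value is harder, because residues do not directly reveal order. Weights add a second difficulty, since an integer representation of a threshold function may need weights of size $2^{\Omega(n\log n)}$ [Håstad, 1994].

This paper considers two questions. The first is the order of growth of the size needed for an arbitrary weighted vote. The second is whether, for equal weights, comparison can be made nearly as cheap as Lupanov's equality test.

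### 1.2. *Prior Work*

For majority, Lupanov [1965] gave networks of size $O(n^{3/2})$, and Krasulina [1988] gave networks of size $n(\log n)^{O(1)}$. The best bound we know of is
$$O\!\left(\frac{n\log^3 n}{\log\log n\,\log\log\log n}\right),$$
due to Sinha and Thathachar [1997]. It holds already for oblivious branching programs. They also obtained size $o(n\log^4 n)$ for counting modulo an arbitrary integer. Klauck and Podder [2014] adapted the majority construction to permutation branching programs of size $O(n\log^3 n)$. In the other direction, Razborov [1990] proved a slightly superlinear lower bound that applies to switching networks, and Babai et al. [1990] proved $\Omega(n\log n/\log\log n)$ for branching programs.

Large weights have been studied mainly for small-depth circuits, where they are handled by comparing truncations of the weights at successive scales [Siu and Bruck, 1991, Goldmann et al., 1992]. For networks and branching programs, addition one binary digit at a time gives size $O(n^2\log(nW))$, and hence $O(n^3\log n)$ in general. We are not aware of a published bound with exponent below three.

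Our construction also uses a device from catalytic computation: a register with unknown contents is modified, inspected and then restored [Ben-Or and Cleve, 1992, Buhrman et al., 2014]. For its use in sharing the nodes of branching programs, see Potechin [2017].

### 1.3. *Our Contributions*

We make three contributions. First, we determine the worst-case size of threshold functions up to logarithmic factors, for both switching networks and branching programs. Second, we reduce the exponent of $\log n$ from three to two for majority in switching networks, and from four to two for counting modulo an arbitrary integer. Third, we show that the exponent two cannot be lowered for majority by any cascade of identical cells.

The new ingredient is a subroutine that estimates any one of $v,2v,4v,\ldots,2^{J-1}v$ modulo one, where $v$ is a real affine form in the input and $J=\lceil\log n\rceil$. All $J$ estimates together need almost the same number of contacts as one. We do not determine the exact order for majority in unrestricted networks; see Section 6.

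Section 2 sets up the model and Section 3 describes the construction. Section 4 states the main results, Section 5 treats linear congruences, and Section 6 concludes. Proofs are in Sections A and B.

## 2. Model

Throughout, $\log$ is the binary logarithm and $n$ is larger than an absolute constant. All constants in asymptotic notation are absolute. For a real number $a$, let $\|a\|$ be its distance to the nearest integer. We write $a\equiv b$ if $\|a-b\|=0$, and $a\equiv b\pm\epsilon$ if $\|a-b\|\le\epsilon$. We identify $\mathbb Z_p$ with $\{0,\ldots,p-1\}$. An affine form is a function $v(x)=v_0+\sum_{i=1}^n v_ix_i$ on $\{0,1\}^n$.

### 2.1. *Threshold Functions and Networks*

DEFINITION 1. *A function $f:\{0,1\}^n\to\{0,1\}$ is a threshold function if there are real $w_1,\ldots,w_n,\theta$ such that $f(x)=1$ exactly when $\sum_i w_ix_i\ge\theta$. Let $\mathcal T(n)$ be the class of these functions. For an integer $W\ge1$, let $\mathcal T(n,W)$ be the subclass that can be represented with integer weights satisfying $|w_i|\le W$.*

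In $\mathcal T(n,W)$ we may take $\theta$ to be an integer with $|\theta|\le nW+1$. Majority, written $\mathrm{MAJ}_n$, has $w_i=1$ and $\theta=\lceil n/2\rceil$. Muroga et al. [1961] proved that
$$\mathcal T(n)=\mathcal T(n,W)\quad\text{for some } W=2^{O(n\log n)}.\tag{1}$$

DEFINITION 2. *A switching network is an undirected multigraph with two terminals, in which every edge, or contact, is labelled by a literal $x_i$ or $\neg x_i$. It accepts $x$ if the contacts whose literals are true connect the terminals. Let $\mathrm{SN}(f)$ be the least number of contacts in a network computing $f$.*

Let $\mathrm{BP}(f)$ be the least number of edges in a deterministic acyclic branching program computing $f$. Then $\mathrm{SN}(f)\le\mathrm{BP}(f)$, by the argument used for Lemma 1 below.

DEFINITION 3. *A cell of width $w$ is a network in one variable with $w$ left and $w$ right terminals; it may also contain edges that always conduct. A cascade of width $w$ consists of $n$ copies of one cell, for the variables $x_1,\ldots,x_n$, with the right terminals of each copy identified with the left terminals of the next. The $2w$ outer terminals and the two terminals of the whole network may then be identified with one another in any fixed way.*

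Networks that count equally weighted votes modulo several integers, always reading the variables in the same order, are cascades.

### 2.2. *From Sweep Machines to Networks*

It is convenient to describe a network as a machine that repeatedly sweeps over the input.

DEFINITION 4. *A sweep machine has a finite set of control states. Each control state $c$ has a modulus $p_c$ and an affine form $\ell_c$ with integer coefficients. A port is a pair $(c,z)$ with $z\in\mathbb Z_{p_c}$, and we call $z$ the register. The machine has an initial port and a transition map $\delta$ from ports to ports or to the outcomes "accept" and "reject". On input $x$, one step is*
$$(c,z)\ \longmapsto\ \delta\big(c,\ (z+\ell_c(x))\bmod p_c\big).$$
*The cost of the machine is its number of ports, $P=\sum_c p_c$. The machine is acyclic if its control states can be ordered so that every transition to a port leads to a later control state.*

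The map $\delta$ is arbitrary but does not see $x$. Thus any computation on the control state and the register between two sweeps is free.

LEMMA 1. *Suppose a sweep machine of cost $P$ accepts exactly the inputs with $f(x)=1$. Then $\mathrm{SN}(f)\le2nP$. If the machine is acyclic, then $\mathrm{BP}(f)\le2nP$. If in each form $\ell_c$ the coefficients of $x_1,\ldots,x_n$ are equal, then the network is a cascade of width $P$.*

## 3. Network Construction via Chinese Remaindering with a Borrowed Register

### 3.1. *An Illustration: One Estimate at a Time*

For an integer $L$, let $\mathcal P(L)$ be the set of primes in $(L,2L]$ and let $M(L)$ be their product. By the prime number theorem, as $L\to\infty$,
$$\ln M(L)\sim L,\qquad \sum_{p\in\mathcal P(L)}p=O\!\left(\frac{L^2}{\log L}\right),\qquad \sum_{p\in\mathcal P(L)}\frac1p\to0.\tag{2}$$
Let $B_p$ be the inverse of $M(L)/p$ modulo $p$. The Chinese remainder theorem gives
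$$\frac1{M(L)}\equiv\sum_{p\in\mathcal P(L)}\frac{B_p}{p}.\tag{3}$$

Identity (3) lets us estimate $Y/M(L)$ modulo one, for an unknown integer $Y$, while storing only one residue. We keep a value $e$ modulo one, initially zero. For each $p\in\mathcal P(L)$ in increasing order, we perform two operations.

1. Round $e$ to a nearest multiple $\rho/p$ of $1/p$, with $\rho\in\mathbb Z_p$.
2. Add $B_pY$ to $\rho$ modulo $p$, and set $e=\rho/p$.

We call this procedure the *relay*. It is the approximate Chinese remaindering that underlies the construction of Sinha and Thathachar [1997]. Only the roundings cause error, so the final value satisfies
$$e\equiv\frac{Y}{M(L)}\pm\sum_{p\in\mathcal P(L)}\frac1{2p}.\tag{4}$$

From now on, fix
$$J=\lceil\log n\rceil,\qquad L=\lceil3\log n\rceil,\qquad M=M(L).$$
By (2), $M\ge n^3$. Given a real affine form $v$, round each coefficient of $Mv$ to a nearest integer and call the resulting form $U$. Since $2^{J-1}<n$,
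$$\left|2^sv(x)-\frac{2^sU(x)}{M}\right|\le\frac{2^s(n+1)}{2M}\le\frac1n\qquad(0\le s<J).\tag{5}$$

The relay with $Y=U(x)$ is an acyclic sweep machine. It has one control state for each prime $p$, with modulus $p$ and form $B_pU$, and its register holds $\rho$. By (2), (4) and (5), it estimates $v(x)$ modulo one to within $1/32$, at cost
$$O(\log^2n/\log\log n).\tag{6}$$

To compare a sum with a threshold we will need a sequence of estimates, of $v,2v,4v,\ldots$. Building a separate relay for each one multiplies (6) by the number of estimates. The next two subsections avoid this.

### 3.2. *First Step: Keep the Stage Number in the Register*

Our goal is a single subroutine that receives an index $s\in\{0,\ldots,J-1\}$ and estimates $2^sv(x)$ modulo one. Putting $s$ in the control state would multiply the cost by $J$. We put it in the register instead, which is possible because every $p\in\mathcal P(L)$ exceeds $J$.

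Call $\tau=(p,t)$ a *term* if $p\in\mathcal P(L)$ and $0\le t<\lceil\log p\rceil$. By (2), the number $T$ of terms is $O(\log n)$. A term $(p,t)$ is *active* for $s$ if binary digit $t$ of $(2^sB_p\bmod p)$ equals one. Every $s$ has an active term, because $2^sB_p$ is nonzero modulo $p$. By (3),
$$\frac{2^sU(x)}{M}\equiv\sum_{(p,t)\text{ active for }s}\frac{2^tU(x)}{p}.\tag{7}$$
The summands in (7) do not depend on $s$. Only the choice of summands does.

Suppose the register holds $s$. A sweep with modulus $p$ and form $2^tU$ changes it to
$$z_\tau=(s+2^tU(x))\bmod p,$$
and a sweep with form $-2^tU$ restores $s$. The machine never knows $s$ and $z_\tau$ at the same time. It can nevertheless accumulate their difference, and $(z_\tau-s)/p\equiv2^tU(x)/p$ is the required summand.

### 3.3. *Second Step: Accumulate the Terms with Smaller Primes*

Adding $T$ fractions to constant accuracy in the obvious way needs an accumulator with order $T$ values, which would cancel the saving. We use a second, much smaller relay. Let
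$$Q=\lceil3\log\log n\rceil,\qquad N=M(Q),$$
so that $N\ge\log^3n$ by (2). Write $C_q$, for $q\in\mathcal P(Q)$, for the coefficients in (3) with $Q$ in place of $L$. For $z\in\mathbb Z_p$, put $\phi_p(z)=\lfloor Nz/p\rfloor$, and define the integer
$$Y_s(x)=\sum_{\tau=(p,t)\text{ active for }s}\big\{\phi_p(z_\tau)-\phi_p(s)\big\}.\tag{8}$$

The subroutine runs the relay over $\mathcal P(Q)$ on $Y_s(x)$. Its control states are
$$(q,\rho,\tau,+)\quad\text{and}\quad(q,\rho,\tau,-),$$
where $q\in\mathcal P(Q)$, $\rho\in\mathbb Z_q$ and $\tau=(p,t)$ is a term. Both states have modulus $p$, and their forms are $2^tU$ and $-2^tU$, respectively.

For each $q$, the subroutine adds $C_qY_s(x)$ to $\rho$ by processing the active terms in a fixed order. A term $\tau=(p,t)$ is processed as follows, with arithmetic on $\rho$ done modulo $q$.

- (a) With $s$ known, replace $\rho$ by $\rho-C_q\phi_p(s)$. Enter the control state $(q,\rho,\tau,+)$ with register $s$.
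- (b) After the sweep, the register holds $z_\tau$. Replace $\rho$ by $\rho+C_q\phi_p(z_\tau)$. Enter $(q,\rho,\tau,-)$ with register $z_\tau$.
- (c) After the sweep, the register holds $s$ again. Go to step (a) for the next active term. If there is none, round $\rho/q$ for the next prime of the relay and start again with the first active term. If $q$ is the last prime, return $s$ and $e=\rho/q$.

LEMMA 2. *For every real affine form $v$, this subroutine has cost $O(\lambda_n\log^2n)$. When called with index $s\in\{0,\ldots,J-1\}$ on any input $x$, it returns $s$ together with a value $e$ satisfying*
$$e\equiv2^sv(x)\pm\tfrac1{32}.$$
*If the coefficients of $x_1,\ldots,x_n$ in $v$ are equal, the same holds for every form used by the subroutine.*

The return takes place inside the transition map. That transition may therefore halt, call another subroutine, or call the same subroutine with a new index, according to the values of $s$ and $e$.

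### 3.4. *Deciding the Vote*

Let $f\in\mathcal T(n,W)$ and put
$$y(x)=2\Big(\sum_iw_ix_i-\theta\Big)+1.$$
Then $y(x)$ is an odd integer, $|y(x)|\le7nW$, and $f(x)=1$ exactly when $y(x)>0$. Let $K$ be the least integer with $2^K\ge28nW$, and set $v=y/2^K$.

The machine runs stages $k=0,1,\ldots,K-2$. At stage $k$, it obtains an estimate $e\equiv2^kv(x)\pm1/32$, represented in $[-1/2,1/2)$. It accepts if $e>1/16$, rejects if $e<-1/16$, and otherwise proceeds to the next stage.

LEMMA 3. *On every input, this procedure halts by stage $K-2$ and outputs $f(x)$.*

To supply the estimates, write $k=bJ+s$ with $0\le s<J$. Stage $k$ calls the subroutine of Lemma 2 for the form $2^{bJ}v$, with index $s$. Each batch of $J$ consecutive stages thus shares one subroutine.

### 3.5. *Comparison to Other Methods*

The relay is taken from Sinha and Thathachar [1997]. Examining a large sum at successively finer scales is also a known idea [Goldmann et al., 1992, Sinha and Thathachar, 1997]. Our bound for acyclic branching programs is a direct combination of these two ideas.

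The further saving for switching networks comes from Sections 3.2 and 3.3. In an acyclic program, a new stage must use new counters. In a network, the machine can re-enter the same counters, provided that it remembers the stage. A counter modulo $p$ already has $p>J$ ports, so it can hold the stage number without being enlarged.

## 4. Theoretical Results

### 4.1. *Arbitrary Weights*

We first give the upper bounds, which hold uniformly in $W$.

THEOREM 1. *For every $W\ge1$ and $f\in\mathcal T(n,W)$,*
$$\mathrm{SN}(f)=O\big(\lambda_n\,n\log n\log(nW)\big),\qquad \mathrm{BP}(f)=O\!\left(\frac{n\log^2n\,\log(nW)}{\log\log n}\right).$$

A standard counting argument shows that the dependence on $n$ and $W$ is correct up to logarithmic factors in $n$.

THEOREM 2. *For every $W\ge2$,*
$$\max_{f\in\mathcal T(n,W)}\mathrm{SN}(f)=\Omega\!\left(\frac{n\min\{\log W,n\}}{\log n}\right).$$

Combining these theorems with (1) answers the first question of Section 1.1.

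COROLLARY 1. *We have*
$$\Omega\!\left(\frac{n^2}{\log n}\right)\le\max_{f\in\mathcal T(n)}\mathrm{SN}(f)\le O(\lambda_n\,n^2\log^2n)$$
*and*
$$\Omega\!\left(\frac{n^2}{\log n}\right)\le\max_{f\in\mathcal T(n)}\mathrm{BP}(f)\le O\!\left(\frac{n^2\log^3n}{\log\log n}\right).$$

### 4.2. *Equal Weights*

For equal weights, comparison costs no more than Lupanov's bound for equality, apart from a power of $\log\log n$.

THEOREM 3. *For every $\theta$, the function $\mathbf 1(\sum_ix_i\ge\theta)$ is computed by a cascade of width $O(\lambda_n\log^2n)$ with $O(\lambda_n\,n\log^2n)$ contacts. In particular,*
$$\mathrm{SN}(\mathrm{MAJ}_n)=O\!\left(\frac{n\log^2n\,(\log\log n)^2}{\log\log\log n}\right).$$

The next theorem applies to every cascade, whether or not it arises from a sweep machine.

THEOREM 4. *Every cascade computing $\mathrm{MAJ}_n$ has width $\Omega(\log^2n/\log\log n)$.*

Thus the optimal cascade width for majority is $(\log n)^{2+o(1)}$. The proof adapts the familiar periodicity argument for unary automata [Chrobak, 1986] to undirected cells.

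## 5. Application: Linear Congruences

The same subroutine tests a congruence for any modulus, including a large prime modulus that cannot be split into smaller ones.

THEOREM 5. *Let $m\ge2$, $w_1,\ldots,w_n$ and $\theta$ be integers. Let $f(x)=1$ exactly when $m$ divides $\sum_iw_ix_i-\theta$. Then*
$$\mathrm{SN}(f)=O\big(\lambda_n\,n\log n\log(nm)\big).$$

For equal weights and $m\le n$, this gives size $O(\lambda_n\,n\log^2n)$. The earlier bound of Sinha and Thathachar [1997], which holds for branching programs, is $o(n\log^4n)$.

## 6. Conclusion and Discussion

We have shown that the worst-case size of a threshold function is $n^2$ up to logarithmic factors, in both switching networks and branching programs. We have also shown that majority has switching networks of size $n(\log n)^{2+o(1)}$.

Three gaps remain. The bounds in Corollary 1 differ by powers of $\log n$. Theorem 4 is a lower bound on the width of cascades, so it does not rule out smaller networks for majority whose cells vary with the position. Finally, the saving in Theorem 3 depends on re-entering counters, and we do not improve the bound of Sinha and Thathachar for majority in acyclic branching programs.

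## A. Supplementary Materials: Proofs of Theorems

### A.1. *Proof of Theorem 1*

Use the procedure of Section 3.4, which is correct by Lemma 3. We have $K=O(\log(nW))$, so the number of batches is
$$\lceil(K-1)/J\rceil=O(\log(nW)/\log n).$$

Give each batch its own copy of the subroutine of Lemma 2, with its own control states. When a call returns, the transition map knows $b$ from the control state and knows $s$ and $e$ from the return. It can therefore apply the decision rule and, if necessary, start the next stage. The total cost is $O(\lambda_n\log n\log(nW))$, and Lemma 1 gives the bound on $\mathrm{SN}(f)$.

For branching programs, give each stage $k$ its own copy of the relay of Section 3.1, applied to the form $2^kv$. Ordering the control states by stage and then by prime makes the machine acyclic. By (6), its cost is $O(K\log^2n/\log\log n)$. Lemma 1 gives the bound on $\mathrm{BP}(f)$. ∎

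### A.2. *Proof of Theorem 2*

Let $b=\min\{\lfloor\log W\rfloor,\lfloor n/2\rfloor\}$. For each vector $(a_{b+1},\ldots,a_n)\in\{0,\ldots,2^b-1\}^{n-b}$, consider the threshold function
$$\mathbf 1\Big(\sum_{i>b}a_ix_i\ge\sum_{i=1}^b2^{i-1}x_i\Big).$$
It belongs to $\mathcal T(n,W)$. Set one variable $x_i$ with $i>b$ to one and the other such variables to zero. Then $a_i$ is the largest accepted binary number encoded by $x_1,\ldots,x_b$. Hence the function determines the vector, and
$$|\mathcal T(n,W)|\ge2^{b(n-b)}\ge2^{bn/2}.$$

Suppose every function in the class has a network with at most $S$ contacts. If $S>n^2$, there is nothing to prove, so assume $S\le n^2$. After deleting isolated nonterminal vertices, such a network has at most $2S+2$ vertices. The number of functions computed by such networks is therefore at most
$$\{1+2n(2S+2)^2\}^S=2^{O(S\log n)}.$$
Comparing the two counts gives $S=\Omega(bn/\log n)$. ∎

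### A.3. *Proof of Theorem 3*

Apply Section A.1 with $W=1$. The cost is $O(\lambda_n\log^2n)$. In every form $2^{bJ}v$, the coefficients of the variables are equal. By Lemma 2 the same is true of all forms in the machine, so Lemma 1 gives a cascade of the stated width and size. ∎

### A.4. *Proof of Theorem 4*

A *diagram* of width $w$ is a partition of $w$ left and $w$ right terminals. The product $\pi\pi'$ of two diagrams is obtained by identifying the right terminals of $\pi$ with the left terminals of $\pi'$ and recording the connectivity of the outer terminals. This product is associative.

Let $g(w)$ be the largest order of a permutation of at most $w$ points. Landau [1903] proved that $\ln g(w)\sim\sqrt{w\ln w}$. We use the following lemma, proved in Section B.4.

LEMMA 4. *For every diagram $a$ of width $w$, there is an integer $1\le d\le g(w)$ such that $a^{j+d}=a^j$ for all $j\ge4w$.*

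Consider a cascade of width $w$ computing $\mathrm{MAJ}_n$. We may assume $w\le n/20$. Let $a$ and $b$ be the diagrams induced by its cell when the variable is one and zero, respectively. The output on $1^j0^{n-j}$ depends only on the diagram $a^jb^{n-j}$.

Let $d$ be the product of the two periods given by Lemma 4 for $a$ and $b$, so that $d\le g(w)^2$. Put $j=\lceil n/2\rceil-1$. If $d\le n/4$, then both $j$ and $n-j-d$ are at least $4w$. Consequently,
$$a^jb^{n-j}=a^{j+d}b^{n-j-d}.$$
The input on the left must be rejected and the input on the right must be accepted, which is a contradiction.

Thus $g(w)^2>n/4$. Landau's theorem gives $w\ln w=\Omega(\ln^2n)$, and hence $w=\Omega(\log^2n/\log\log n)$. ∎

### A.5. *Proof of Theorem 5*

Let $v(x)=(\sum_iw_ix_i-\theta)/m$. For $k=0,\ldots,\lceil\log m\rceil$, obtain an estimate $e\equiv2^kv(x)\pm1/32$. Reject as soon as $\|e\|>1/8$, and accept if this never happens.

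If $f(x)=1$, every $2^kv(x)$ is an integer, so the machine accepts. If $f(x)=0$, then $\|v(x)\|\ge1/m$. Since $\|2u\|=2\|u\|$ whenever $\|u\|<1/4$, some $k\le\lceil\log m\rceil$ satisfies $\|2^kv(x)\|\ge1/4$. The estimate at that stage has $\|e\|\ge7/32$, so the machine rejects.

As in Section A.1, the stages fall into $O(\log(nm)/\log n)$ batches. Lemmas 1 and 2 give the stated size. ∎

## B. Supplementary Materials: Proofs of Lemmas

### B.1. *Proof of Lemma 1*

Write $\ell_c(x)=a_{c,0}+\sum_ia_{c,i}x_i$. Create vertices $(c,z,i)$ for all ports $(c,z)$ and all $0\le i\le n$, together with vertices "accept" and "reject". For $1\le i\le n$, join $(c,z,i-1)$

- to $(c,z,i)$ by a contact labelled $\neg x_i$, and
- to $(c,(z+a_{c,i})\bmod p_c,i)$ by a contact labelled $x_i$.

Next, consider $\delta(c,(z+a_{c,0})\bmod p_c)$. If it is a port $(c',z')$, identify $(c,z,n)$ with $(c',z',0)$. Otherwise, identify $(c,z,n)$ with the corresponding outcome vertex. The terminals are the initial port in layer zero and "accept". There are $2nP$ contacts.

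Fix $x$, and orient each conducting contact in the direction in which it was created, from layer $i-1$ to layer $i$. Each vertex other than the two outcomes has exactly one outgoing conducting contact, and the outcomes have none. Following these contacts from a vertex leads to "accept", to "reject" or to a cycle. Call this the fate of the vertex.

The two ends of a conducting contact have the same fate. Hence the fate is constant on each connected component of the *undirected* conducting graph. The terminals are therefore connected exactly when the initial vertex has fate "accept". This happens exactly when the machine accepts.

If the machine is acyclic, the oriented graph is acyclic, and its part reachable from the initial vertex is a branching program for $f$. If $a_{c,i}$ is independent of $i\ge1$ for every $c$, the $n$ layers are copies of one cell of width $P$. ∎

### B.2. *Proof of Lemma 2*

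We first check that steps (a) to (c) define a transition map. Step (b) uses only the control state and the register $z_\tau$; it does not use $s$. Step (c), together with the following step (a), uses only the control state and the restored register $s$. Since $s<J<p$ for every $p\in\mathcal P(L)$, the integer $s$ is preserved when the modulus changes. On ports that never occur, we let $\delta$ reject.

The number of ports is at most
$$2\Big(\sum_{q\in\mathcal P(Q)}q\Big)\cdot T\cdot2L=O\!\left(\frac{Q^2}{\log Q}\log^2n\right)=O(\lambda_n\log^2n).$$

We now bound the error. The value $z_\tau$ depends only on $s$, $\tau$ and $x$, and not on $q$ or $\rho$. Thus for every $q$, the pass through the active terms adds $C_qY_s(x)$ to $\rho$, with the same integer $Y_s(x)$ from (8). By (4), applied with $Q$ in place of $L$,
$$e\equiv\frac{Y_s(x)}N\pm\sum_{q\in\mathcal P(Q)}\frac1{2q}.\tag{9}$$

For each term $\tau=(p,t)$, the two floor errors lie in $[0,1)$, so
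$$\left|\frac{\phi_p(z_\tau)-\phi_p(s)}N-\frac{z_\tau-s}p\right|<\frac1N.$$
Also $(z_\tau-s)/p\equiv2^tU(x)/p$. Summing over the active terms and using (7) gives
$$\frac{Y_s(x)}N\equiv\frac{2^sU(x)}M\pm\frac TN.\tag{10}$$

Combining (5), (9) and (10),
$$\|e-2^sv(x)\|\le\frac1n+\frac TN+\sum_{q\in\mathcal P(Q)}\frac1{2q}.$$
We have $T=O(\log n)$ and $N\ge\log^3n$, and the last sum tends to zero by (2). The right-hand side does not depend on $v$, $s$ or $x$, and it is at most $1/32$ for large $n$.

Finally, equal coefficients of $v$ round to equal coefficients of $U$ under a fixed rounding rule. All forms used by the subroutine are multiples of $U$. ∎

### B.3. *Proof of Lemma 3*

We show by induction that $|2^kv(x)|\le1/4$ whenever stage $k$ is reached. For $k=0$, this follows from the choice of $K$.

Suppose it holds at stage $k$. The real number $e-2^kv(x)$ has absolute value at most $3/4$ and lies within $1/32$ of an integer. That integer must be zero, so
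$$|e-2^kv(x)|\le\tfrac1{32}.$$
If $|e|>1/16$, then $e$ and $y(x)$ have the same sign, and the output is correct. Otherwise $|2^kv(x)|\le3/32$, and so $|2^{k+1}v(x)|\le3/16<1/4$. This completes the induction.

If stage $K-2$ is reached, then $|2^{K-2}v(x)|=|y(x)|/4\ge1/4$, because $y(x)$ is odd. Hence $|e|\ge7/32$, and the procedure halts. ∎

### B.4. *Proof of Lemma 4*

The *left type* of a diagram consists of the partition it induces on the left terminals, together with the set of left terminals whose block meets the right side. The *right type* is defined symmetrically.

Multiplication on the right can only coarsen the left partition and shrink this set. Hence the left type changes at most $2w-1$ times along $a,a^2,a^3,\ldots$. Since $a^{j+1}=a\cdot a^j$, the same holds for the right type. There is therefore some $k\le4w$ for which $a^k$ and $a^{k+1}$ have the same left type and the same right type.

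Let $D_1,\ldots,D_r$, with $r\le w$, be the right parts of the blocks of $a^k$ that meet both sides. Form a graph $G$ by taking a copy of $a$ and also connecting its left terminals according to the right partition of $a^k$. We regard each $D_i$ as a set of left terminals of this copy.

Because the left type is unchanged from $a^k$ to $a^{k+1}$, the sets $D_i$ lie in distinct components of $G$, and each of these components meets the right side. Because the right type is unchanged, $G$ induces the same right partition as $a^k$. For the same reason, the component containing $D_i$ meets the right side in $D_{\sigma(i)}$, for some permutation $\sigma$ of $\{1,\ldots,r\}$.

The graph $G$ and the permutation $\sigma$ depend only on $a$ and the right type of $a^k$. Consequently, for any diagram $\pi$ with that right type, $\pi a$ is obtained from $\pi$ by keeping all one-sided blocks and reattaching the left part of the block containing $D_i$ to $D_{\sigma(i)}$. In particular, $\pi a$ has the same right type again.

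Let $d\le g(w)$ be the order of $\sigma$. Iterating gives $a^{k+d}=a^k$. Multiplying by powers of $a$ gives $a^{j+d}=a^j$ for all $j\ge k$. ∎
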